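\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\eq}{\approx}
\newcommand{\imp}{\Rightarrow}
\newcommand{\rl}{\ /\ }
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Sa}{\mathbf{S}}
\newcommand{\Vg}{\mathbb{V}}
\newcommand{\Qg}{\mathbb{Q}}
\newcommand{\HS}{\mathbb{HS}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\Lg}{\mathrm{L}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\one}{\mathrm{one}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cg}{\mathsf{g}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cG}{\mathsf{G}}
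\newcommand{\cK}{\mathsf{K}}
\newcommand{\cM}{\mathsf{M}}

\begin{document}

\title[Admissible Rules and the Size of Proofs]{Admissible Rules and the Size of Proofs in Finite Algebras and Finite-Valued Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An admissible rule adds no theorems to a proof system, but it may shorten proofs. This paper studies how large the gain can be when the semantics is finite. If a finite set of finite algebras generates a congruence distributive variety, then any finite equational basis polynomially simulates any finite set of admissible quasiequations, and is polynomially equivalent, under a natural translation, to classical Frege systems. The Cook--Reckhow theorem thus extends to all finite algebras with a lattice reduct. A semilattice reduct does not suffice: for an eight-element algebra and one of its quotients, a single admissible quasiequation gives an exponential speed-up over every finite set of valid ones. For finite-valued logics in general, no computable function bounds the speed-up given by one admissible rule, and it is undecidable whether the speed-up is superpolynomial.
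\end{abstract}

\maketitle

\section{Introduction}

Whether a rule is \emph{admissible} for a finite algebra or a finite-valued logic is decidable, and Metcalfe and R\"othlisberger~\cite{MR13} have shown how to compute the smallest algebras in which admissibility can be tested. Much less is known about whether such a rule is \emph{useful}. One of the motivations given in~\cite{MR13} is that admissible rules might shorten derivations, and that paper closes with the task of determining which rules improve proof systems for a given finite algebra or finite-valued logic. Our goal is to find out when, and by how much, admissible rules can reduce the size of proofs in this setting.

Any rule may look useful next to a badly chosen calculus. The proper comparison is between admissible rules, which preserve theoremhood, and sound rules, which preserve truth under each assignment. We therefore ask whether an admissible rule can achieve a saving that no finite set of sound rules achieves. As usual in proof complexity, polynomial differences are disregarded.

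For classical logic the answer is no: Cook and Reckhow~\cite{Rec76,CR79} proved that all Frege systems are polynomially equivalent. The problem is harder for logics with admissible rules that are not derivable. Mints and Kojevnikov~\cite{MK06} solved it for intuitionistic logic, and Je\v{r}\'abek~\cite{Jer06} for a family of transitive modal logics, in both cases by simulating an explicit basis of admissible rules. Among finite-valued logics, extended and substitution Frege systems for tabular modal and intermediate logics are related to their classical counterparts in~\cite{Jer09}, and several calculi for finite-valued \L ukasiewicz logics are compared in~\cite{Koz}. Exponential speed-ups obtained by passing to a logic with more theorems appear in~\cite{AT26}. These arguments depend on the connectives of the logics concerned. An arbitrary finite algebra need have no implication, negation, or constants, and no basis for its admissible rules is available in advance.

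We obtain three results. The first (Theorem~\ref{t:cd}) is a Cook--Reckhow theorem for every finitely generated congruence distributive variety. All finite calculi for such a variety are polynomially equivalent, whatever admissible rules they contain, and they are equivalent under translation to classical Frege systems. This covers every finite algebra with a lattice reduct, and gives a quantitative form of Baker's finite basis theorem~\cite{Bak77}. The proof combines ideas of J\'onsson and Baker with tame congruence theory~\cite{HM88} and the monotone simulation of Frege proofs~\cite{AGP02,Jer11,BKKK20}. The second result (Theorem~\ref{t:exp}) shows that lattices cannot be replaced here by semilattices: one admissible quasiequation may then give an exponential speed-up, even over a calculus that derives all valid quasiequations. The third (Theorems~\ref{t:arbitrary} and~\ref{t:undec}) concerns arbitrary finite-valued logics. For each computable function $f$, there is such a logic, with a finite sound calculus, in which every sound calculus needs more than $f(m)$ lines for certain theorems of size $O(m^2)$, while one admissible rule gives polynomial-size proofs of all theorems. It follows from the construction that useful rules cannot be recognized by an algorithm.

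The paper is organized as follows. Section~\ref{s:prelim} fixes the notions of derivation and simulation. In Section~\ref{s:trans} we translate derivations with admissible rules into classical Frege proofs, and in Section~\ref{s:cd} we translate these back into equational derivations when the variety is congruence distributive. Section~\ref{s:exp} presents the exponential speed-up. Section~\ref{s:logics} treats finite-valued logics, and Section~\ref{s:concluding} describes some questions that remain open.

\section{Preliminaries}\label{s:prelim}

We refer to~\cite{BS81} for universal algebra. All languages are finite. Throughout, $\K$ is a finite non-empty set of finite algebras in a common language, and $N$ is the largest cardinality of a member of $\K$. We write $\Vg(\K)$ and $\Qg(\K)$ for the variety and quasivariety generated by $\K$, $\HS(\K)$ for the class of homomorphic images of subalgebras of members of $\K$, and $\F_\K(n)$ for the free algebra of $\Vg(\K)$ on $n$ generators, which is finite. A quasiequation $\Sigma\imp\f\eq\p$ is \emph{$\K$-admissible} if each substitution that makes all equations of $\Sigma$ valid in $\K$ also makes $\f\eq\p$ valid in $\K$. This is equivalent to its validity in $\F_\K(N)$ (see~\cite[Lemma~4.1.10]{Ryb97} or~\cite[Section~5]{MR13}). Equations are regarded as quasiequations without premises.

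The \emph{equality rules} are the quasiequations expressing reflexivity, symmetry, transitivity, and compatibility with each operation. Let $R$ be a finite set of quasiequations. An \emph{$R$-derivation from $\Sigma$} is a finite sequence of equations, called lines, each of which belongs to $\Sigma$ or follows from earlier lines by a substitution instance of an equality rule or a member of $R$. Unless $\Sigma$ is mentioned, it is empty. The \emph{size} of a term or derivation is its number of symbol occurrences, and $|t|$ denotes the size of $t$. We call $R$ a \emph{calculus for $\K$} if the $R$-derivable equations are exactly those valid in $\K$. The members of a calculus are necessarily $\K$-admissible.

A construction is \emph{efficient} if it takes polynomial time, the algebras and sets of rules involved being fixed. We say that $R'$ \emph{p-simulates} $R$ if $R$-derivations can be efficiently converted into $R'$-derivations of the same equation. Suppose that the conclusion of each member of $R$ has an $R'$-derivation from its premises. Then $R'$ p-simulates $R$, since each inference can be replaced by a substitution instance of a fixed derivation. Birkhoff's completeness theorem, applied with variables treated as constants, therefore gives:

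\begin{lem}\label{l:basis}
A finite equational basis of a variety p-simulates every finite set of quasiequations valid in that variety.
\end{lem}

We fix a Frege system for classical propositional logic~\cite{CR79} whose connectives include $\land,\lor,\lnot,0,1$. Here too, instances of any fixed sound inference can be derived efficiently. We also fix a finite equational basis $\DL$ for bounded distributive lattices. \emph{Lattice terms} are terms in $\land,\lor,0,1$, and $s\le t$ abbreviates $s\land t\eq s$. Reading $\eq$ as $\leftrightarrow$ converts $\DL$-derivations efficiently into Frege proofs. The converse is a deep theorem.

\begin{thm}[{\cite{AGP02,Jer11,BKKK20}}]\label{t:mlk}\
\begin{enumerate}[\rm(a)]
\item For lattice terms $s,t$, a Frege proof of $s\to t$ can be efficiently converted into a $\DL$-derivation of $s\le t$.
\item In time polynomial in $n$, one can construct lattice terms $\Th_k(x_1,\dots,x_n)$ for $0\le k\le n+1$, together with Frege proofs of $\Th_0$, of $\lnot\Th_{n+1}$, and of $\Th_k[x_i:=0]\to\Th_{k+1}[x_i:=1]$ for all $i$ and all $k\le n$.
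\end{enumerate}
\end{thm}

\noindent
Part (a) is usually stated for the monotone sequent calculus, whose proofs become $\DL$-derivations when a sequent $\Gamma\vdash\Delta$ is read as $\bigwedge\Gamma\le\bigvee\Delta$. It is reduced to (b) in~\cite{AGP02}. The threshold terms of (b) are constructed in~\cite{Jer11}, under a hypothesis on expander graphs that is proved in~\cite{BKKK20}.

\section{Propositional Translations}\label{s:trans}

Let $\A$ be a finite algebra. For each variable $x$ and $a\in A$, we take a propositional variable $x^a$, meaning that $x$ has value $a$. The obvious recursion yields formulas describing the value of any term, but these may have exponential size. We avoid this by balancing, in the manner of Spira~\cite{Spi71} and Reckhow~\cite{Rec76}. A proof is included because we need a version without negation.

\begin{lem}\label{l:balance}
For each term $t$, one can efficiently construct a vector $[t]=([t]_a)_{a\in A}$ of lattice terms of depth $O(1+\log|t|)$ such that $[x]_a=x^a$ for variables $x$. Moreover, for $t=f(s_1,\dots,s_k)$, one can efficiently construct $\DL$-derivations of
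\begin{equation}\label{e:rec}
[t]_a\ \eq\ \bigvee\{[s_1]_{a_1}\land\dots\land[s_k]_{a_k} : f^\A(a_1,\dots,a_k)=a\}
\end{equation}
in which all terms have depth $O(1+\log|t|)$.
\end{lem}
\begin{proof}
We multiply matrices of lattice terms using $\lor$ as sum and $\land$ as product. Associativity for matrices of fixed dimensions has a fixed $\DL$-derivation.

For a constant $t$, take~\eqref{e:rec} as the definition. For a compound term $t$, let $t=t_1,t_2,\dots,t_l$, where $t_{i+1}$ is the leftmost immediate subterm of $t_i$ of largest size and $t_l$ is a variable or constant. Let $M_l$ be the column vector $[t_l]$, with weight $1$. For $i<l$, write $t_i=f(s_1,\dots,s_k)$ with $t_{i+1}$ in position $j$. Let $M_i$ be the matrix with entries
\[
(M_i)_{ab}=\bigvee\Big\{\bigwedge_{r\ne j}[s_r]_{a_r} : a_j=b,\ f^\A(a_1,\dots,a_k)=a\Big\}
\]
and weight $|t_i|-|t_{i+1}|$. Given $i\le j$, let $h$ be the least index such that the weight of $M_i,\dots,M_h$ exceeds half the weight of $M_i,\dots,M_j$. Put
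\[
P_{i,j}=(P_{i,h-1}M_h)P_{h+1,j},
\]
omitting empty factors, and define $[t]=P_{1,l}$. Observe that $[t_2]=P_{2,l}$.

A product of weight $w$ is built in bounded depth from products of weight at most $w/2$ and vectors $[s]$ with $|s|<w$. The vector $[t]$ is built in bounded depth from products of weight at most $|t|/2$ and vectors $[s]$ with $|s|\le|t|/2$. So the relevant size halves in every two stages, the depth is logarithmic, and the size is polynomial.

We derive $P_{i,j}\eq P_{i,r}P_{r+1,j}$ for all $i\le r<j$ by induction on $j-i$. Let $h$ be as above. If $r<h$, the equations for shorter intervals give $P_{i,h-1}\eq P_{i,r}P_{r+1,h-1}$ and $P_{r+1,j}\eq(P_{r+1,h-1}M_h)P_{h+1,j}$, and associativity completes the step. The case $r\ge h$ is symmetric. There are $O(l^3)$ such equations, each obtained from earlier ones by an instance of one of finitely many fixed derivations. In particular, we obtain $[t]\eq M_1[t_2]$, and~\eqref{e:rec} follows by distributivity.
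\end{proof}

For a vector $u$ of formulas, let $\one(u)$ express that exactly one entry is true. We define
\[
\|\f\eq\p\|_\A\ =\ \bigwedge_x\one([x])\to\bigwedge_{a\in A}([\f]_a\leftrightarrow[\p]_a),
\]
where $x$ ranges over the variables of $\f$ and $\p$. Let $\|\f\eq\p\|_\K$ be the conjunction of these formulas for $\A\in\K$. It is a tautology if and only if $\f\eq\p$ is valid in $\K$.

\begin{lem}\label{l:transfer}
Let $\A$ be a finite algebra.
\begin{enumerate}[\rm(a)]
\item If $R$ is a finite set of quasiequations valid in $\A$, then an $R$-derivation of $\f\eq\p$ can be efficiently converted into a Frege proof of $\|\f\eq\p\|_\A$.
\item If $\Sa\in\HS(\A)$, then a Frege proof of $\|\f\eq\p\|_\A$ can be efficiently converted into one of $\|\f\eq\p\|_\Sa$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We reason under the assumption that $\one([x])$ holds for all variables $x$ in the derivation. Using~\eqref{e:rec}, prove $\one([t])$ for each subterm $t$ of the derivation in turn. Then prove $\bigwedge_a([s]_a\leftrightarrow[t]_a)$ for each line $s\eq t$ in turn. Suppose that the line is obtained from a rule under a substitution $\sigma$. Since the rule is valid in $\A$, the required formula follows by an instance of a fixed sound inference from the formulas for the premises, the formulas $\one([\sigma(y)])$ for variables $y$ of the rule, and~\eqref{e:rec} for the terms $\sigma(u)$ with $u$ a non-variable subterm of the rule. Finally, substitute fixed values for the variables that do not occur in $\f\eq\p$.

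(b) Let $h$ map a subalgebra $\A'$ of $\A$ onto $\Sa$, and choose a preimage $a_s$ of each $s\in S$. In the given proof, replace $x^{a_s}$ by $x^s$ and all other $x^a$ by $0$. Under the antecedent of $\|\f\eq\p\|_\Sa$, prove for each subterm $t$ of $\f\eq\p$ that, for some $a\in A'$, the substituted vector $[t]$ for $\A$ is true exactly at $a$ and the vector $[t]$ for $\Sa$ is true exactly at $h(a)$. Each step is an instance of a fixed inference from~\eqref{e:rec}, and the claim follows.
\end{proof}

Admissible quasiequations are valid in $\F_\K(N)$, and each member of $\K$ is a homomorphic image of this algebra. Hence we obtain:

\begin{prop}\label{p:toFrege}
If $R$ is a finite set of $\K$-admissible quasiequations, then an $R$-derivation of $\f\eq\p$ can be efficiently converted into a Frege proof of $\|\f\eq\p\|_\K$.
\end{prop}

For the reverse direction we need a form of Theorem~\ref{t:mlk} that allows hypotheses and controls depth. We identify a propositional clause $\bigvee_{i\in I}\lnot x_i\lor\bigvee_{j\in J}x_j$ with the inequality $\bigwedge_{i\in I}x_i\le\bigvee_{j\in J}x_j$. The first half of the following proof is the slicing argument of~\cite{AGP02}; see also~\cite{Jer12}.

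\begin{lem}\label{l:shallow}
Let $\mathcal C$ be a set of clauses of bounded length in $x_1,\dots,x_n$, and let $u,v$ be among these variables. A Frege proof of $\bigwedge\mathcal C\to(u\to v)$ of size $m$ can be efficiently converted into a $\DL$-derivation of $u\le v$ from $\mathcal C$ in which all terms have depth $O(\log m)$.
\end{lem}
\begin{proof}
We may assume that $n\le m$. Fix $k\le n$ and put $y_i=\Th_k[x_i:=0]$. Let $C_k$ be the lattice term obtained from $\bigwedge\mathcal C$ by replacing each $\lnot x_i$ by $y_i$. The implications corresponding to
\[
\Th_k\le x_i\lor y_i,\qquad x_i\land y_i\le\Th_{k+1},\qquad C_k\land u\le v\lor\bigvee_i(x_i\land y_i)
\]
have efficiently constructible Frege proofs. For the first, distinguish cases on $x_i$. For the second, use Theorem~\ref{t:mlk}(b). For the third, note that $C_k$ implies $\bigwedge\mathcal C$ when all $x_i\land y_i$ are false. By Theorem~\ref{t:mlk}(a), we obtain $\DL$-derivations of all these inequalities. From $\mathcal C$ and the first family we derive $\Th_k\le C_k$, and hence $\Th_k\land u\le v\lor\Th_{k+1}$. Combining these for $k=0,\dots,n$ with $1\le\Th_0$ and $\Th_{n+1}\le0$ gives $u\le v$.

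To reduce the depth, apply Lemma~\ref{l:balance} to the lattice $\langle\{0,1\},\land,\lor\rangle$, treating the constants in lattice terms as variables. Then substitute $1$ for each $x^0$ and $x$ for each $x^1$. Write $t^\flat$ for the resulting term $[t]_1$, so that $t^\flat=t$ for variables and constants. By induction on subterms, \eqref{e:rec} gives $[t]_0\eq1$, and therefore
\[
(s\land t)^\flat\eq s^\flat\land t^\flat\qquad\text{and}\qquad(s\lor t)^\flat\eq s^\flat\lor t^\flat,
\]
by derivations whose terms have logarithmic depth. Now replace each line $s\eq t$ by $s^\flat\eq t^\flat$. Using the displayed equations, each inference and each hypothesis is recovered in boundedly many steps, and so is the conclusion $u\le v$.
\end{proof}

\section{Congruence Distributive Varieties}\label{s:cd}

In this section, $\Vg(\K)$ is assumed to be congruence distributive. By J\'onsson's lemma~\cite{Jon67}, its subdirectly irreducible members belong to $\HS(\K)$, and so have at most $N$ elements. By Baker's theorem~\cite{Bak77}, it has a finite equational basis $E$. We convert Frege proofs into $E$-derivations in three stages. We first work in an algebra whose elements are named by constants, then remove the constants at the cost of disjunctions of bounded length, and finally remove the disjunctions.

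Call a two-element subset $U=\{0,1\}$ of an algebra $\Sa$ a \emph{lattice pair} if it is the range of an idempotent unary polynomial of $\Sa$, and there are binary polynomials with range $U$ whose restrictions to $U$ are meet and join.

\begin{lem}[{\cite[Theorems~2.8 and~8.6]{HM88}}]\label{l:tct}
If $\Sa\in\Vg(\K)$ is finite and $a,b\in S$ are distinct, then there are a lattice pair $U$ and a unary polynomial $p\colon S\to U$ with $p(a)\ne p(b)$.
\end{lem}
\begin{proof}
Let $\alpha$ be a maximal congruence not containing $(a,b)$. Then $\beta=\alpha\lor\Cg(a,b)$ covers $\alpha$. Let $U$ be an $\langle\alpha,\beta\rangle$-minimal set. By the first cited theorem, $U$ is the range of an idempotent polynomial $e$, and some polynomial with range $U$ maps $(a,b)$ outside $\alpha$. By the second, $U$ has two elements and the type of $\langle\alpha,\beta\rangle$ is $\mathbf3$ or $\mathbf4$. So there are polynomials inducing meet and join on $U$, and we compose them with $e$.
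\end{proof}

Let $\Sa^+$ denote the expansion of $\Sa$ by a new constant for each element.

\begin{lem}\label{l:constants}
For each $\Sa\in\HS(\K)$, there is a finite set $R_\Sa$ of quasiequations valid in $\Sa^+$ such that a Frege proof of $\|\f\eq\p\|_\K$ can be efficiently converted into an $R_\Sa$-derivation of $\f\eq\p$.
\end{lem}
\begin{proof}
Fix a term of $\Sa^+$ for each unary and each binary polynomial of $\Sa$. By Lemma~\ref{l:tct}, the quasiequation with conclusion $x\eq y$ and premises $p(x)\eq p(y)$, for all polynomials $p$ into lattice pairs, is valid in $\Sa^+$. It therefore suffices to fix a lattice pair $U$, with idempotent polynomial $e$, and to derive $p(\f)\eq p(\p)$ for each $p$ in the set $P$ of unary polynomials from $S$ to $U$.

The equivalence relation $\theta=\{(a,b):q(a)=q(b)\text{ for all }q\in P\}$ is preserved by unary polynomials, and so is a congruence. By Lemma~\ref{l:transfer}(b), we obtain a Frege proof of $\|\f\eq\p\|_{\Sa/\theta}$. Take a propositional variable $b_{q,t}$ for each $q\in P$ and each subterm $t$ of $\f\eq\p$. For $c=a/\theta$, let $\chi_c(t)$ be the conjunction of literals stating that $b_{q,t}=q(a)$ for all $q\in P$. For fixed $t$, these formulas are mutually exclusive. Let $\mathcal C$ consist of the clauses in fixed conjunctive normal forms of
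\[
\bigvee_c\chi_c(t)\qquad\text{and}\qquad\chi_{c_1}(t_1)\land\dots\land\chi_{c_k}(t_k)\to\chi_{f(c_1,\dots,c_k)}(f(t_1,\dots,t_k)),
\]
for all subterms $t$ and $f(t_1,\dots,t_k)$ and all $c_1,\dots,c_k\in S/\theta$. Substitute $\chi_c(x)$ for $x^c$ in the Frege proof. Under the assumption $\bigwedge\mathcal C$, induction on subterms and~\eqref{e:rec} show that the substituted $[t]_c$ is equivalent to $\chi_c(t)$. We thus obtain a Frege proof of $\bigwedge\mathcal C\to(b_{p,\f}\leftrightarrow b_{p,\p})$. By Lemma~\ref{l:shallow}, we obtain a $\DL$-derivation of $b_{p,\f}\eq b_{p,\p}$ from $\mathcal C$ whose terms have logarithmic depth.

Translate each lattice term $s$ into a term $\hat s$ of $\Sa^+$ as follows. Replace $b_{q,t}$ by $q(t)$, other variables by the constant $0\in U$, and $\land,\lor,0,1$ by the corresponding polynomials and constants for $U$. The terms for meet and join may repeat their variables, but $\hat s$ has polynomial size because $s$ has logarithmic depth.

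Each translated member of $\mathcal C$ is an instance of one of finitely many equations valid in $\Sa^+$, and so is each equation $e(\hat s)\eq\hat s$. Each member of $\DL$ and each equality rule translates into a quasiequation valid in $\Sa^+$, once the premises $e(y)\eq y$ are added for its variables $y$. Putting these finitely many quasiequations into $R_\Sa$, we obtain the required derivation of $p(\f)\eq p(\p)$.
\end{proof}

A \emph{positive clause} is a non-empty disjunction of equations. A \emph{clause rule} has finitely many positive clauses as premises and one as conclusion. We call it \emph{correct} if, in every subdirectly irreducible member of $\Vg(\K)$, each assignment satisfying the premises satisfies the conclusion. Derivations use substitution instances of clause rules, so a finite set of such rules produces only clauses of bounded length.

\begin{lem}\label{l:clauses}
There is a finite set of correct clause rules such that a Frege proof of $\|\f\eq\p\|_\K$ can be efficiently converted into a derivation of $\f\eq\p$ by these rules.
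\end{lem}
\begin{proof}
Fix variables $u,v$. For $\bar z=(z_1,\dots,z_k)$, put
\[
J(\bar z)\ =\ (u\eq v)\lor\bigvee_{i<j}(z_i\eq z_j).
\]
Let $\mathrm{Cl}(\bar z)$ be the set of clauses $J(\bar z,f(z_{a_1},\dots,z_{a_r}))$, where $f$ is an operation symbol and $1\le a_1,\dots,a_r\le k$. If $J(\bar z)$ is false and $\mathrm{Cl}(\bar z)$ is true, then $\bar z$ lists a subalgebra without repetitions. Let $\mathcal S_k$ be the finite set of algebras in $\HS(\K)$ with universe $\{1,\dots,k\}$. For $\Sa\in\mathcal S_k$, put
\[
W_\Sa(\bar z)\ =\ J(\bar z)\lor\bigvee\{f(z_{a_1},\dots,z_{a_r})\eq z_b : f^\Sa(a_1,\dots,a_r)\ne b\}.
\]
If $W_\Sa(\bar z)$ is false and $\mathrm{Cl}(\bar z)$ is true, then $a\mapsto z_a$ is an embedding of $\Sa$. For an equation $\delta$ of $\Sa^+$, let $\delta'$ be the result of replacing each new constant $a$ by $z_a$. We take the following rules, for $1\le k\le N$.
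\begin{enumerate}[(R1)]
\item The axiom $J(z_1,\dots,z_{N+1})$.
\item Let $\Sa\in\mathcal S_k$, and let $\Sigma\imp\delta$ be a member of $R_\Sa$ or an equality rule, written in fresh variables $y_1,\dots,y_l$. From $\mathrm{Cl}(\bar z)$, the clauses $J(\bar z,y_i)$ for $i\le l$, and the clauses $W_\Sa(\bar z)\lor\gamma'$ for $\gamma\in\Sigma$, infer $W_\Sa(\bar z)\lor\delta'$.
\item From $\mathrm{Cl}(\bar z)$ and the clauses $W_\Sa(\bar z)\lor(u\eq v)$ for all $\Sa\in\mathcal S_k$, infer $J(\bar z)$.
\end{enumerate}
Rule (R1) is correct by the pigeonhole principle. If the premises of (R2) are true and $W_\Sa(\bar z)$ is false, then $\bar z$ lists a copy of $\Sa$ containing all the $y_i$, so $\delta'$ is true. If the premises of (R3) were true and $J(\bar z)$ false, then $\bar z$ would list a copy of some $\Sa\in\mathcal S_k$, and the premise for this $\Sa$ would be false. So all the rules are correct.

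From now on, substitute $\f,\p$ for $u,v$. We show by downward induction on $k\le N+1$ that a derivation of $J(\bar t)$ can be efficiently constructed from the Frege proof and any $k$-tuple $\bar t$ of terms. For $k=N+1$, use (R1). For $k\le N$ and $\Sa\in\mathcal S_k$, take the $R_\Sa$-derivation of Lemma~\ref{l:constants}, replace each new constant $a$ by $t_a$, and add $W_\Sa(\bar t)$ to each line as a disjunct. Each inference becomes an instance of (R2), provided that boundedly many further premises of the form $J(\bar t,s)$ are supplied. The terms $s$ have polynomial size, so the induction hypothesis supplies these premises. The last line is $W_\Sa(\bar t)\lor(\f\eq\p)$. Doing this for each $\Sa$, deriving $\mathrm{Cl}(\bar t)$ by the induction hypothesis, and applying (R3) gives $J(\bar t)$.

The procedure for $k$ calls the procedure for $k+1$ polynomially often, on inputs of polynomial size. Since $N$ is fixed, all these procedures are efficient. For $k=1$, the clause $J(\f)$ is just $\f\eq\p$.
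\end{proof}

Following Baker~\cite{Bak77}, we express disjunctions of equations by intersections of principal congruences. This introduces parameters, and the point of the next proof is that polynomially many values of the parameters suffice.

\begin{lem}\label{l:elim}
For any finite set of correct clause rules, a derivation of an equation by these rules can be efficiently converted into an $E$-derivation of that equation.
\end{lem}
\begin{proof}
For $r\ge1$, let $\F$ be the free algebra of $\Vg(\K)$ on $u_1,v_1,\dots,u_r,v_r$ and $\bar z=(z_1,\dots,z_N)$. Choose a finite set $\Delta_r(\bar u,\bar v,\bar z)$ of equations representing exactly the pairs in $\bigcap_i\Cg^\F(u_i,v_i)$, with $u_1\eq v_1$ in $\Delta_1$. For a clause $C=\bigvee_{i\le r}(s_i\eq t_i)$ and an $N$-tuple $\bar w$ of terms, write $C^{\bar w}$ for $\Delta_r(\bar s,\bar t,\bar w)$. For any assignment in an algebra $\B\in\Vg(\K)$:
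\begin{enumerate}[(i)]
\item If $C$ is true, then $C^{\bar w}$ is true.
\item If $C^{\bar w}$ is true, and $\B$ is subdirectly irreducible and generated by the values of $\bar w$, then $C$ is true.
\end{enumerate}
To see this, let $\theta$ be the kernel of the homomorphism $\F\to\B$ given by the values of $\bar s,\bar t,\bar w$. Then $C$ says that $\theta$ contains some $\Cg(u_i,v_i)$, and $C^{\bar w}$ says that $\theta$ contains their intersection. This gives (i). In (ii), the homomorphism is onto, so $\theta$ is meet-irreducible, and hence meet-prime by distributivity.

Consider a correct rule $C_1,\dots,C_l\rl C$ whose set $X$ of variables is disjoint from $\bar z$, and let $Y=X\cup\{z_1,\dots,z_N\}$. We claim that for each $\delta\in C^{\bar z}$, the quasiequation
\begin{equation}\label{e:param}
\bigcup\{C_i^{\bar y} : i\le l,\ \bar y\in Y^N\}\ \imp\ \delta
\end{equation}
is valid in $\Vg(\K)$. Otherwise, passing to a subalgebra and then to a quotient, it fails in a subdirectly irreducible algebra $\B$ generated by the values of $Y$. Since $|B|\le N$, some $\bar y\in Y^N$ lists all these values. By (ii), every $C_i$ is true. Hence $C$ is true, and so is $\delta$ by (i), a contradiction.

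Given a derivation by clause rules, let $T$ consist of the two sides of its last line and all terms substituted for variables of rules in it. For each line $C$ in turn, derive $C^{\bar w}$ for all $\bar w\in T^N$. This is done by instances of~\eqref{e:param} that send $\bar z$ to $\bar w$. These instances map $Y$ into $T$, so their premises have already been derived. The resulting derivation has polynomial size and contains the required equation. By Lemma~\ref{l:basis}, it can be efficiently converted into an $E$-derivation.
\end{proof}

\begin{thm}\label{t:cd}
Let $\K$ be a finite set of finite algebras that generates a congruence distributive variety, and let $R$ be any calculus for $\K$.
\begin{enumerate}[\rm(a)]
\item $R$-derivations of $\f\eq\p$ and Frege proofs of $\|\f\eq\p\|_\K$ can be efficiently converted into each other.
\item $R$ p-simulates every finite set of $\K$-admissible quasiequations. In particular, any two calculi for $\K$ p-simulate each other.
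\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas~\ref{l:clauses} and~\ref{l:elim}, a Frege proof of $\|\f\eq\p\|_\K$ can be efficiently converted into an $E$-derivation of $\f\eq\p$. Since $R$ derives each member of $E$, it p-simulates $E$. Both claims now follow from Proposition~\ref{p:toFrege}.
\end{proof}

Free algebras on $n$ generators may have doubly exponential size. Nevertheless, applying (a) to Frege proofs by truth tables gives:

\begin{cor}
Under the same hypotheses, every valid equation of size $m$ in $n$ variables has an $R$-derivation of size $2^{O(n)}m^{O(1)}$. Moreover, a superpolynomial lower bound for $R$ would imply one for classical Frege systems.
\end{cor}

\begin{exa}
The theorem applies to the Wajsberg, Stone, Kleene, and De Morgan algebras and to the five-element lattices studied in~\cite{MR13}. For instance, admissibility for Kleene algebras amounts to validity in the four-element chain, so
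\[
\{\lnot x\le x,\ x\land\lnot y\le\lnot x\lor y\}\ \imp\ \lnot y\le y
\]
is admissible. It fails in the three-element chain, and hence cannot be replaced by any fixed equational derivation. All its uses in a derivation can nevertheless be eliminated in polynomial time.
\end{exa}

\section{An Exponential Speed-Up}\label{s:exp}

Baker's theorem extends to congruence meet-semidistributive varieties with a finite residual bound~\cite{Wil00}, and so to varieties with a semilattice operation and a finite residual bound. We now show that Theorem~\ref{t:cd} does not. The idea is to attach a Boolean coordinate to an algebra whose terms express only formulas of bounded depth. The new coordinate supports classical reasoning about the old ones, but an admissible rule is needed to transfer the result back.

Let $\A$ have universe $\{0,1\}^3$, the coordinatewise meet $\land$, the constant $1=(1,1,1)$, and the operations
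\begin{align*}
\ell(x)&=(x_1,1,1), & d(x,y,z)&=(1,\ (\lnot x_1\lor y_2)\land(x_1\lor z_2),\ 1),\\
\nu(x)&=(1,1,\lnot x_3), & \alpha(x)&=(1,1,x_1),\qquad\beta(x)=(1,1,x_2).
\end{align*}
We abbreviate $w(x)=d(x,x,x)=(1,x_2,1)$ and $o(x)=\nu(\nu(x))=(1,1,x_3)$, and write $x\sqcup y$ for $\nu(\nu(x)\land\nu(y))$. Forgetting the third coordinate gives a four-element quotient $\B$ of $\A$. In this section, $\K=\{\A,\B\}$.

\begin{lem}\label{l:VQ}
$\Vg(\K)=\Qg(\K)$, and this variety has a finite equational basis.
\end{lem}
\begin{proof}
Write $L,W,O$ for the ranges of $\ell,w,o$. Let $E$ be a finite set of equations expressing the following properties of $\A$.
\begin{enumerate}[(i)]
\item $\land$ is a semilattice operation with top element $1$. The maps $\ell,w,o$ are idempotent and preserve $\land$ and $1$, the composite of any two different ones is constantly $1$, and $x=\ell(x)\land w(x)\land o(x)$.
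\item $d(x,y,z)=d(\ell(x),w(y),w(z))\in W$. The elements $\nu(x)=\nu(o(x))$, $\alpha(x)=\alpha(\ell(x))$, and $\beta(x)=\beta(w(x))$ belong to $O$.
\item For $x\in L$, the maps $x^+(y)=d(x,y,1)$ and $x^-(y)=d(x,1,y)$ on $W$ preserve $\land$ and $1$. They satisfy $d(x,y,z)=x^+(y)\land x^-(z)$, $x^+(y)\land x^-(y)=y$, and $x^+(x^-(y))=x^-(x^+(y))=1$. Also $(x\land x')^+=x^+\circ x'^+$, and $1^+$ is the identity.
\item $O$ is a Boolean algebra with complement $\nu$, the maps $\alpha,\beta$ preserve $\land$ and $1$, and $\beta(d(x,y,z))=(\nu(\alpha(x))\sqcup\beta(y))\land(\alpha(x)\sqcup\beta(z))$.
\end{enumerate}
It suffices to separate any two distinct elements $a,b$ of a model of $E$ by a homomorphism to $\A$ or $\B$. By (i), they differ under $o$, $\ell$, or $w$.

If $o(a)\ne o(b)$, separate these elements by a Boolean homomorphism $h\colon O\to\{0,1\}$. Then $x\mapsto(h\alpha(x),h\beta(x),ho(x))$ is a homomorphism to $\A$. If $\ell(a)\ne\ell(b)$, separate them by a map $h\colon L\to\{0,1\}$ preserving $\land$ and $1$. Then $x\mapsto(h\ell(x),1)$ is a homomorphism to $\B$.

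In the remaining case we may assume that $w(a)\not\le w(b)$. Let $F$ be a filter of $W$ that is maximal subject to containing $w(a)$ and omitting $w(b)$. For $x\in L$, the preimages $F_x^+$ and $F_x^-$ of $F$ under $x^+$ and $x^-$ are filters with intersection $F$. By maximality, one of them is $F$. The other is then $W$, since both composites of $x^+$ and $x^-$ are constantly $1$. Put $h(x)=1$ if $F_x^+=F$, and $h(x)=0$ otherwise. By (iii), $h$ preserves $\land$ and $1$. Moreover, for $y,z\in W$, the condition $d(x,y,z)\in F$ is equivalent to $y\in F$ if $h(x)=1$, and to $z\in F$ if $h(x)=0$. So, with $\chi_F$ the characteristic function of $F$, the map $x\mapsto(h\ell(x),\chi_F(w(x)))$ is a homomorphism to $\B$ separating $a$ and $b$.
\end{proof}

Recall the pigeonhole tautologies
\[
\mathrm{PHP}_n\ =\ \bigvee_{i\le n+1}\ \bigwedge_{j\le n}\lnot p_{ij}\ \lor\ \bigvee_{j\le n}\ \bigvee_{i<i'\le n+1}(p_{ij}\land p_{i'j}).
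\]
They have Frege proofs of polynomial size~\cite{Bus87}. On the other hand, for each fixed bound on the depth of formulas, with conjunctions and disjunctions of arbitrary arity, there is an $\epsilon>0$ such that their proofs within that bound have size at least $2^{n^\epsilon}$ for all large $n$~\cite{KPW95,PBI93}.

\begin{thm}\label{t:exp}
Let $E$ be a finite equational basis of $\Vg(\K)$. The quasiequation
\[
\rho\colon\qquad\beta(x)\eq\beta(y)\ \imp\ w(x)\eq w(y)
\]
is $\K$-admissible, and there are equations $\gamma_n$ and a constant $\epsilon>0$ such that:
\begin{enumerate}[\rm(a)]
\item $\gamma_n$ has an $(E\cup\{\rho\})$-derivation of size $n^{O(1)}$.
\item For every finite set $R$ of quasiequations valid in $\K$ and all large $n$, every $R$-derivation of $\gamma_n$ has size at least $2^{n^\epsilon}$.
\end{enumerate}
\end{thm}
\begin{proof}
The quasiequation $\rho$ is valid in $\A$, and $\A$ and $\K$ satisfy the same equations. So $\rho$ is admissible. For each disjunct of $\mathrm{PHP}_n$, form a term by starting with a variable $y$ and applying $d(p,\cdot,1)$ for each positive literal $p$ and $d(p,1,\cdot)$ for each negative literal $\lnot p$. Let $t_n$ be the meet of these terms. The second coordinate of $t_n$ is $\lnot\mathrm{PHP}_n\lor y_2$, where $\mathrm{PHP}_n$ is evaluated at the first coordinates of the $p_{ij}$. Let $\gamma_n$ be the equation $w(t_n)\eq w(y)$.

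(a) The map $\beta$ preserves meets, and the equations
\[
\beta(d(p,x,1))\eq\nu(\alpha(p))\sqcup\beta(x)\qquad\text{and}\qquad\beta(d(p,1,x))\eq\alpha(p)\sqcup\beta(x)
\]
are valid. So we can efficiently derive $\beta(t_n)\eq s_n$, where $s_n$ is a Boolean combination of the terms $\alpha(p_{ij})$ and $\beta(y)$, namely the conjunctive normal form of $\lnot\mathrm{PHP}_n\lor\beta(y)$. Regarding these terms as atoms, $s_n\leftrightarrow\beta(y)$ has a Frege proof of polynomial size, which we may take to be written with conjunction and negation only~\cite{Rec76}. Replacing each formula $\chi$ by $\chi\eq1$ turns this into an equational derivation for Boolean algebras in the usual way (see, e.g.,~\cite{Kra26}). Its inferences are instances of finitely many quasiequations that are valid in $\K$ once premises $o(x)\eq x$ are added, and the required instances of these premises are instances of fixed valid equations. By Lemmas~\ref{l:basis} and~\ref{l:VQ}, we obtain an $E$-derivation of $\beta(t_n)\eq\beta(y)$ of polynomial size. One application of $\rho$ gives $\gamma_n$.

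(b) By Lemmas~\ref{l:basis} and~\ref{l:VQ}, it suffices to treat $R=E$. For each term $t$ we define formulas $t^1,t^2$ for its two coordinates in $\B$. For a variable $x$, these are new atoms. Put $(s\land t)^i=s^i\land t^i$ and $\ell(t)^1=t^1$. Let $d(r,s,t)^2$ be the conjunction of the formulas $\lnot r^1\lor\chi$, for $\chi$ a conjunct of $s^2$, and $r^1\lor\chi$, for $\chi$ a conjunct of $t^2$. In all other cases take the empty conjunction. Nested conjunctions and nested disjunctions are flattened.

Then $t^1$ is a conjunction of atoms, and $t^2$ is a conjunction of at most $|t|$ disjunctions, each of size $O(|t|)$, whose members are conjunctions of atoms or their negations. So these formulas have bounded depth and polynomial size. The equivalences describing the operations of $\B$, such as
\[
d(r,s,t)^2\ \leftrightarrow\ (\lnot r^1\lor s^2)\land(r^1\lor t^2),
\]
follow by distributivity and have proofs of bounded depth and polynomial size.

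Given an $E$-derivation of $\gamma_n$ of size $m$, replace each line $s\eq t$ by $(s^1\leftrightarrow t^1)\land(s^2\leftrightarrow t^2)$. Since $E$ is valid in $\B$, each inference is recovered from the above equivalences by an instance of a fixed Frege derivation. We obtain a proof of $t_n^2\leftrightarrow y^2$ of bounded depth and size $m^{O(1)}$. Substituting $0$ for $y^2$ gives such a proof of $\mathrm{PHP}_n$, and the lower bound follows.
\end{proof}

\section{Finite-Valued Logics}\label{s:logics}

A \emph{finite-valued logic} is a pair $\Lg=(\A,D)$, where $\A$ is a finite algebra and $D\subseteq A$ is its set of designated values. A \emph{theorem} of $\Lg$ is a term designated under all assignments. A rule $\Gamma\rl\f$, with $\Gamma$ finite, is \emph{sound} if each assignment designating $\Gamma$ designates $\f$. It is \emph{admissible} if the set of theorems is closed under its substitution instances. Derivations are now sequences of terms, and there are no equality rules. A \emph{calculus} for $\Lg$ is a finite set of rules that derives exactly its theorems. A calculus is \emph{polynomially bounded} if each theorem $\f$ has a derivation of size polynomial in $|\f|$.

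Theorem~\ref{t:cd} transfers to logics in which equality and designation define each other, such as the finite-valued \L ukasiewicz and G\"odel logics and the tabular normal modal logics.

\begin{prop}\label{p:logics}
Let $\Lg=(\A,D)$ with $\Vg(\A)$ congruence distributive. Suppose that there are a finite set $\Delta(x,y)$ of terms and a finite set $\tau(x)$ of equations such that, for all $a,b\in A$, we have $\Delta(a,b)\subseteq D$ iff $a=b$, and $\tau(a)$ holds iff $a\in D$. Then $\Lg$ has a sound calculus that p-simulates every finite set of admissible rules.
\end{prop}
\begin{proof}
Let $E$ be a finite equational basis for $\A$. For a set $\Sigma$ of equations, let $\Delta[\Sigma]$ be the union of the sets $\Delta(s,t)$ for $s\eq t$ in $\Sigma$. Let $H$ consist of $\Delta[\tau(x)]\rl x$ and the rules $\Delta[\Sigma]\rl\chi$, where $\Sigma\imp s\eq t$ is in $E$ or is an equality rule and $\chi\in\Delta(s,t)$. These rules are sound, and $E$-derivations of $\tau(\f)$ convert efficiently into an $H$-derivation of $\f$. So $H$ is a calculus. Applying $\tau$ to an admissible rule gives finitely many $\A$-admissible quasiequations. Hence, by Theorem~\ref{t:cd}, a derivation of $\f$ by a fixed finite set of admissible rules converts efficiently into $E$-derivations of $\tau(\f)$.
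\end{proof}

In the rest of this section we show that, without such hypotheses, sound calculi can be forced to carry out any terminating computation. The use of machines to build finite algebras goes back to McKenzie~\cite{McK96}. The construction below differs from his, since it must constrain every sound calculus for the logic. A counter will be stored as a sequence of copies of one long list of variables. The truth values check that the copies agree, and a rule of bounded size cannot reach across a whole copy.

Fix a deterministic counter machine~\cite{Min67} with $r$ counters, initial state $q_0$, and halting state $q_h$. Each state $q\ne q_h$ has one instruction, either ``increment counter $i$ and go to $q'$'' or ``if counter $i$ is zero go to $q'$, otherwise decrement it and go to $q''$''. We assume that for every $m$, the run from the configuration $(q_0,m,0,\dots,0)$ halts, after $T(m)$ steps.

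Our language has a constant $\cc$, unary symbols $\cg,\cK$, binary symbols $\cdot\,,\cI,\cG$, and an $(r+2)$-ary symbol $\cM_q$ for each state $q$. We define \emph{stacks} $s$ recursively, together with a set $\tp(s)$ of variables and a list of sets of variables called the \emph{blocks} of $s$.
\begin{itemize}
\item $\cc$ is a stack with no blocks and empty top.
\item If $s$ is a stack and $t$ is any term, then $s\cdot t$ is a stack with the same blocks. Its top is $\tp(s)\cup\{t\}$ if $t$ is a variable, and $\tp(s)$ otherwise.
\item If $s$ is a stack, then $\cg(s)$ is a stack with empty top. Its blocks are those of $s$, followed by $\tp(s)$.
\end{itemize}
We write $\#s$ for the number of blocks of $s$. A stack or tuple of stacks is \emph{uniform} if all blocks occurring in it are equal. Let $\Theta$ consist of the following terms, where $p$ is any term and all other arguments are stacks:
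\begin{itemize}
\item $\cI(s,t)$, where $\tp(s)\subseteq\tp(t)$;
\item $\cG(u,s)$, where every block of $s$ equals $\tp(u)$;
\item $\cK(z)$, where $z$ is uniform;
\item $\cM_q(z,p,s_1,\dots,s_r)$, where $(z,s_1,\dots,s_r)$ is uniform.
\end{itemize}
Note that $\Theta$ does not depend on the instructions of the machine.

Define a logic $\Lg_0$ whose values are $0$, $1$, $\star$, and the pairs $(Y,b)$ with $Y\subseteq\{0,1\}$ and $b\in\{0,1\}$. Only $1$ is designated. Put $\cc=(\emptyset,0)$ and $\cg(Y,b)=(Y\cup\{b\},0)$. Let $(Y,b)\cdot a$ be $(Y,1)$ if $a=\star$, and $(Y,b)$ otherwise. Put
\[
\cI((Y,b),(Y',b'))=1\ \text{ if } b\le b',\qquad\cG((Y,b),(Y',b'))=1\ \text{ if } Y'\subseteq\{b\},
\]
and $\cK((Y,b))=1$ if $|Y|\le1$. Put $\cM_q(a_0,p,a_1,\dots,a_r)=1$ if each $a_i$ is a pair $(Y_i,b_i)$ and $|Y_0\cup\dots\cup Y_r|\le1$. All remaining values of the operations are $0$.

\begin{lem}\label{l:theta}
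The set of theorems of $\Lg_0$ is $\Theta$.
\end{lem}
\begin{proof}
No operation takes the value $\star$. Given an assignment, let the bit of a set of variables be $1$ if some member has value $\star$, and $0$ otherwise. A stack then has the value $(Y,b)$, where $Y$ is the set of bits of its blocks and $b$ is the bit of its top. So the members of $\Theta$ are theorems. Conversely, when all variables have value $0$, only stacks have pairs as values. A theorem therefore has one of the four listed forms. The conditions on tops and blocks follow by assigning $\star$ to one variable at a time.
\end{proof}

We next define a finite set $H$ of rules. Its first part consists of the following rules, where $f$ ranges over all symbols of the language:
\begin{gather*}
\rl\cI(\cc,\cc),\qquad\cI(x,y)\rl\cI(x,y\cdot e),\qquad\cI(\cc,y)\rl\cI(\cc,\cg(y)),\\
\cI(\cc,y)\rl\cI(\cc\cdot e,y\cdot e),\qquad\cI(\cc,y)\rl\cI(\cc\cdot f(\bar x),y),\\
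\cI(\cc,x),\cI(\cc,y)\rl\cI(\cg(x),y),\qquad\cI(x,y),\cI(\cc\cdot e,y)\rl\cI(x\cdot e,y),\\
\cI(\cc,u)\rl\cG(u,\cc),\qquad\cG(u,x)\rl\cG(u,x\cdot e),\\
\cG(u,x),\cI(x,u),\cI(u,x)\rl\cG(u,\cg(x)).
\end{gather*}
For the second part, let $\bar x=(x_1,\dots,x_r)$, and let $\bar x[t]_i$ be $\bar x$ with $t$ in position $i$. Each rule below with a conclusion $\cM_q(z,p,t_1,\dots,t_r)$ has the \emph{additional premises} $\cG(u,z),\cG(u,t_1),\dots,\cG(u,t_r)$, where $u$ is a new variable.
\begin{description}
\item[Start] $\rl\cM_{q_0}(z,z,z,\cc,\dots,\cc)$.
\item[Scan] $\cM_q(z,p\cdot e,\bar x)\rl\cM_q(z,p,\bar x)$ and $\cM_q(z,\cg(p),\bar x)\rl\cM_q(z,p,\bar x)$.
\item[Edit] $\cM_q(z,p,\bar x)\rl\cM_q(z,p,\bar x[x_i\cdot e]_i)$ and its converse, for each $i$.
\item[Step] $\cM_q(z,\cc,\bar x)\rl\cM_{q'}(z,z,\bar x[\cg(x_i)]_i)$ for each increment instruction, and, for each test instruction,
\[
\cM_q(z,\cc,\bar x[\cc]_i)\rl\cM_{q'}(z,z,\bar x[\cc]_i),\qquad\cM_q(z,\cc,\bar x[\cg(x_i)]_i)\rl\cM_{q''}(z,z,\bar x).
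\]
\item[Halt] $\cM_{q_h}(z,\cc,\bar x)\rl\cK(z)$.
\item[Fill] $\cK(z)\rl\cM_q(z,p,\bar x)$.
\end{description}
Finally, let $\rho$ be the rule $\cG(u,z)\rl\cK(z)$.

\begin{lem}\label{l:complete}
Both $H$ and $H\cup\{\rho\}$ derive exactly the members of $\Theta$. A member of size $n$ has an $(H\cup\{\rho\})$-derivation of size polynomial in $n$, and an $H$-derivation of size polynomial in $n+\max_{m\le n}T(m)$.
\end{lem}
\begin{proof}
All the rules are sound for $\Lg_0$; when the conclusion begins with $\cM_q$, this is ensured by the additional premises. So only members of $\Theta$ are derivable.

The first three rules give $\cI(\cc,t)$ for every stack $t$. The next two, together with the second, give $\cI(\cc\cdot e,t)$ whenever $e\in\tp(t)$ or $e$ is not a variable. The remaining rules of the first part then give all $\cI(s,t)$ and $\cG(u,s)$ in $\Theta$, by induction on $s$. These derivations have polynomial size. For a uniform tuple, we can therefore derive the additional premises by taking for $u$ a stack without blocks whose top is the common block, or $u=\cc$ if there are no blocks. Then $\rho$ gives each $\cK(z)\in\Theta$, and Fill gives the remaining members of $\Theta$.

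It remains to derive $\cK(z)$ in $H$ for a uniform stack $z$. Let $X$ be its common block, with $X=\emptyset$ if $\#z=0$. We follow the run on input $\#z$. A configuration $(q,n_1,\dots,n_r)$ is represented by a term $\cM_q(z,z,s_1,\dots,s_r)$ in which $s_i$ has $n_i$ blocks, all equal to $X$. Start gives the initial configuration. Before each step, use Scan to reduce the second argument to $\cc$, and Edit to reduce the relevant $s_i$ to the form $\cc$ or $\cg(s)$. For an increment, also use Edit to append the variables of $X$. A Step rule now gives the next configuration. After $T(\#z)$ steps, Scan and Halt give $\cK(z)$. The number of lines and their sizes are polynomial in $|z|+T(\#z)$.
\end{proof}

Let $\Lg_1,\dots,\Lg_k$ list, up to isomorphism, all logics in this language with at most $6r+8$ values for which the rules of $H$ are sound. Define
\[
\Lg=\Lg_0\times\Lg_1\times\dots\times\Lg_k,
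\]
where a tuple is designated if all its entries are. This finite-valued logic is computable from the machine. The rules of $H$ are sound for $\Lg$, and each theorem of $\Lg$ is a theorem of $\Lg_0$. So $\Theta$ is the set of theorems of $\Lg$, the set $H$ is a sound calculus for $\Lg$, and $\rho$ is admissible.

Suppose that a rule is sound for $\Lg$ and has an instance whose premises are theorems. Then it is sound for each $\Lg_i$. Indeed, that instance provides assignments designating the premises in all the other factors.

Let $z_m$ be a stack of size $O(m^2)$ with $m$ blocks, each equal to $\{x_1,\dots,x_m\}$.

\begin{lem}\label{l:lower}
Let $R$ be a finite set of rules sound for $\Lg$, and let $m\ge1$ exceed the size of every term in $R$. Then every $R$-derivation of $\cK(z_m)$ has more than $T(m)$ lines.
\end{lem}
\begin{proof}
Write $T=T(m)$, and let $\kappa_0,\dots,\kappa_T$ be the configurations of the run on input $m$; they are distinct. Call a stack \emph{wide} if each of its blocks has at least $m$ elements. Call a theorem $\cK(z)$ or $\cM_q(z,p,s_1,\dots,s_r)$ \emph{critical} if $z$ is wide and $\#z=m$. In the second case the $s_i$ are wide by uniformity, and we call $(q,\#s_1,\dots,\#s_r)$ the configuration of the theorem. A critical theorem with configuration $\kappa_i$ has \emph{rank} $i$. All other critical theorems, including $\cK(z_m)$, have rank $T+1$.

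Consider an inference in the derivation, obtained from a rule $\Gamma\rl\f$ of $R$ by a substitution $\sigma$. Suppose that $\sigma(\f)$ is critical of rank $i>0$. It suffices to show that some premise is critical of rank at least $i-1$. We may assume that $\sigma(\f)\notin\sigma[\Gamma]$. We construct a factor of $\Lg$ and an assignment refuting $\f$, and then examine a premise that is also refuted.

\smallskip\noindent\emph{The factor.}
If $\sigma(\f)$ has a configuration, call it $\kappa$ and let $n_1,\dots,n_r$ be its counter values. Note that $\kappa\ne\kappa_0$. If $\sigma(\f)$ begins with $\cK$, omit all references to $\kappa$ and the $n_j$ below. Let $Q$ be the set of non-negative numbers among
\[
0,\quad m-1,\quad m,\quad n_j-1,\quad n_j,\quad n_j+1\qquad(1\le j\le r).
\]
The logic $\Lg'$ has universe $(Q\cup\{*\})\times\{0,1\}$. We call the two entries of a value its \emph{count} and its \emph{flag}. Put $\top=(*,1)$ and $\bot=(*,0)$, and designate only $\top$. Let $\cc=(0,1)$ and $a\cdot b=a$. The operation $\cg$ preserves the flag. It changes a count $j$ to $j+1$ if $j,j+1\in Q$, and to $*$ otherwise. The operations $\cI$ and $\cG$ are constantly $\top$. Put $\cK(z)=\bot$ if $z=(m,0)$. Put $\cM_q(z,p,a_1,\dots,a_r)=\bot$ if $z=(m,0)$ and one of the following holds, where $\lambda$ consists of $q$ and the counts of $a_1,\dots,a_r$:
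\begin{enumerate}[(i)]
\item $\lambda=\kappa$;
\item $p$ has flag $1$, and $\lambda$ is a configuration (so contains no $*$) with successor $\kappa$;
\item $p$ has flag $1$ and $q=q_h$.
\end{enumerate}
All other values of $\cK$ and $\cM_q$ are $\top$.

We check that $H$ is sound for $\Lg'$. This is trivial for the first part of $H$, and for the second we may assume that $z=(m,0)$. The conclusion of Start is designated, since $z$ has flag $0$ and $\kappa_0\ne\kappa$. In Scan and Edit, the displayed premise and the conclusion have the same value. If the conclusion of a Step rule has value $\bot$, then it satisfies (i), since $z$ has flag $0$. The displayed premise then satisfies (ii); for a decrement of counter $j$, this uses $n_j+1\in Q$. The displayed premises of Halt and Fill have value $\bot$. Since $\Lg'$ has at most $6r+8$ values, it is isomorphic to a factor of $\Lg$. Hence $\Gamma\rl\f$ is sound for $\Lg'$.

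\smallskip\noindent\emph{The assignment.}
For each variable $y$, put
\[
h(y)=\begin{cases}
(\#\sigma(y),0)&\text{if $\sigma(y)$ is a wide stack and }\#\sigma(y)\in Q,\\
\top&\text{if }\sigma(y)\in\sigma[\Gamma],\\
\bot&\text{otherwise.}
\end{cases}
\]
The first two cases are disjoint, because stacks are not theorems. Let $t$ be a subterm of the rule such that $\sigma(t)$ is a stack. Then $t$ is built by the two stack operations from a \emph{base}, which is either $\cc$ or a variable $y$ with $\sigma(y)$ a stack. We make three observations.
\begin{enumerate}[(a)]
\item If the count of $h(t)$ is a number, then it equals $\#\sigma(t)$. This is immediate by induction.
\item If $\sigma(t)$ is wide and $j=\#\sigma(t)$ is among $m,n_1,\dots,n_r$, then $h(t)$ has count $j$, and has flag $0$ if $j>0$. Indeed, since $|t|<m$, no block of $\sigma(t)$ can be formed entirely within $t$. So $\cg$ is applied at most once in building $t$ from its base, and not at all if the base is $\cc$. If the base is a variable $y$, then $\sigma(y)$ is wide and has $j$ or $j-1$ blocks, a number that lies in $Q$.
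\item If $h(t)=(m,0)$ and $\sigma(t)$ is uniform, then $\sigma(t)$ is wide and has $m$ blocks. Indeed, the base must be a variable $y$ with $\sigma(y)$ wide. By (a), $\#\sigma(t)=m$. Since $\cg$ occurs fewer than $m$ times in $t$, the stack $\sigma(y)$ has a block, and all blocks of $\sigma(t)$ are equal to it.
\end{enumerate}

We have $h(\f)=\bot$. If $\f$ is a variable, this holds by definition, and otherwise it follows from (b). So some $\p\in\Gamma$ is not designated by $h$. This $\p$ is not a variable, and $\sigma(\p)\in\Theta$. Hence $\p$ begins with $\cK$ or some $\cM_q$, and its first argument has value $(m,0)$. By (c), $\sigma(\p)$ is critical.

If $\sigma(\p)$ has rank at least $T$, we are done. Otherwise it has a configuration $\kappa_j$ with $j<T$, so (iii) does not apply. By (a), either $\kappa=\kappa_j$, in case (i), or $\kappa=\kappa_{j+1}$, in case (ii). In both cases $j\ge i-1$, as required.
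\end{proof}

The lemma remains true if derivations may also pass from any line to a substitution instance of it. Substitution in a theorem neither changes the number of blocks of its stacks nor enlarges a block. So if an instance of a theorem is critical, then the theorem itself is critical and has the same rank.

\begin{thm}\label{t:arbitrary}
For every computable function $f\colon\mathbb N\to\mathbb N$, there are a finite-valued logic $\Lg$, a sound calculus $H$ for $\Lg$, an admissible rule $\rho$, and theorems $\theta_m$ of size $O(m^2)$ such that:
\begin{enumerate}[\rm(a)]
\item The calculus $H\cup\{\rho\}$ is polynomially bounded.
\item In every sound calculus for $\Lg$, for all large $m$, every derivation of $\theta_m$ has more than $f(m)$ lines.
\end{enumerate}
\end{thm}
\begin{proof}
Take a machine that computes $f(m)$ in a counter that is initially zero, so that $T(m)\ge f(m)$. Put $\theta_m=\cK(z_m)$ and apply Lemmas~\ref{l:complete} and~\ref{l:lower}.
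\end{proof}

\begin{thm}\label{t:undec}
No algorithm, given a finite-valued logic $\Lg$, a sound calculus $H$ for $\Lg$, and an admissible rule $\rho$, distinguishes between the following cases:
\begin{enumerate}[\rm(1)]
\item $H$ is polynomially bounded.
\item $H\cup\{\rho\}$ is polynomially bounded, but no sound calculus for $\Lg$ is.
\end{enumerate}
In particular, it is undecidable whether $\rho$ gives a superpolynomial speed-up over $H$.
\end{thm}
\begin{proof}
It is undecidable whether a counter machine $P$ halts when started with empty counters~\cite{Min67}. Given $P$, construct a machine that on input $m$ simulates at most $m$ steps of $P$, using its input as a clock and keeping a copy of it. If $P$ has not halted by then, the machine stops. Otherwise it computes $2^m$ in an unused counter and then stops. This machine halts on all inputs, and we can compute the associated $\Lg$, $H$, and $\rho$. If $P$ does not halt, then $T(m)=O(m+1)$, and (1) holds by Lemma~\ref{l:complete}. If $P$ halts, then $T(m)\ge2^m$ for all large $m$, and (2) holds by Lemmas~\ref{l:complete} and~\ref{l:lower}.
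\end{proof}

\section{Concluding Remarks}\label{s:concluding}

With usefulness measured by the size of proofs, the task posed in~\cite{MR13} has a uniform answer in the congruence distributive case: no admissible quasiequation saves more than a polynomial amount. For finite-valued logics in general, the saving can exceed any computable bound, and the task has no algorithmic solution. The degree of the polynomial obtained in Theorem~\ref{t:cd} depends on the algebras and is large, so admissible rules may still be valuable in practice. Our results also say nothing about their effect on proof search.

Two questions remain open. The first is whether Theorem~\ref{t:cd}(b) extends to finitely based, finitely generated congruence modular varieties. Our proof does not, since abelian congruences provide no lattice pairs. The second concerns the gap between Sections~\ref{s:exp} and~\ref{s:logics}. The calculus $E$ of Theorem~\ref{t:exp} derives all valid consequences, whereas the calculus $H$ of Theorem~\ref{t:arbitrary} is only shown to derive all theorems. We do not know whether arbitrarily large speed-ups occur when the whole consequence relation of a finite-valued logic, or the quasiequational theory of a finite algebra, is finitely axiomatized.

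\end{document}
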